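\documentclass[a4paper,10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\NRA}{NRA}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[A rank-one counterexample for the numerical radius]{A rank-one operator far from the numerical radius attaining operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Capel, Mart\'{\i}n and Mer\'{\i} that a compact operator need not be a limit of numerical radius attaining operators. The operator has rank one and acts on an explicit renorming of the real or complex space $c_0$. The only tool is the Hahn--Banach theorem.
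\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Banach space over the real or the complex field, with closed unit ball $B_X$, unit sphere $S_X$ and dual $X^*$, and let $L(X)$ be its algebra of bounded linear operators. Put
$$
\Pi(X)=\bigl\{(x,x^*)\in B_X\times B_{X^*}\,:\,x^*(x)=1\bigr\},
$$
and note that both members of such a pair have norm one. An operator $T\in L(X)$ has \emph{numerical radius}
$$
v(T)=\sup\bigl\{|x^*(Tx)|\,:\,(x,x^*)\in\Pi(X)\bigr\},
$$
and it \emph{attains its numerical radius} if some pair realizes this supremum. The operators which do so form the set $\NRA(X)$. The book \cite{BD} is a standard reference on numerical ranges, but all we need is the obvious inequality $|v(S)-v(T)|\leq\|S-T\|$.

The question of whether $\NRA(X)$ is dense in $L(X)$ is due to B.~Sims (see \cite{BS}). The answer is affirmative for $c_0$ with its usual norm (see \cite{Cardassi,GK}) and for every space with the Radon--Nikod\'{y}m property \cite{AP}. It is negative in general, by examples of R.~Pay\'{a} \cite{Paya} and of M.~Acosta, F.~Aguirre and R.~Pay\'{a} \cite{AAP}. Later, \'{A}.~Capel, M.~Mart\'{\i}n and J.~Mer\'{\i} \cite[Theorem~2.1]{CMM} proved that even a compact operator may lie outside the closure of $\NRA(X)$.

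Their argument combines the method of \cite{AAP,Paya} with that of Mart\'{\i}n's counterexample for norm attaining compact operators \cite{Martin}. It takes place in a sum $Y\oplus_\infty Z$, where $Z$ is a subspace of $c_0$ and the norm of $Y^*$ is $C^2$-smooth, and it shows that attainment forces one block of the operator to have finite rank. A contradiction then requires a compact operator which is not a limit of finite-rank ones. So the proof rests on a refinement of Enflo's solution of the approximation problem \cite{Enflo}, and on Grothendieck's description of the approximation property through subspaces of $c_0$. We know of no earlier proof which avoids spaces without the approximation property; see also the comments in \cite[\S1.2]{KLMR}.

The purpose of this note is to give a direct proof which uses neither the approximation property nor smoothness. It yields more, since the operator has \textbf{rank one} and the space is isomorphic to $c_0$. To our knowledge, no finite-rank example has appeared before. There is no rank-one example for norm attainment, by the Bishop--Phelps theorem, and the finite-rank question for norm attainment is recorded as open in \cite{KLMR}.

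Here is the idea. Suppose that an operator close to ours attains its numerical radius at $(x,x^*)$. A remote coordinate of $x$ can be moved without leaving the face of the ball determined by $x^*$, and maximality keeps the numerical value constant along the way. We move it until we meet an edge of the ball. There we find a second supporting functional, and the norm is designed so that this one gives a larger value. The use of the flatness of the sphere of $c_0$ along remote coordinates originates with J.~Lindenstrauss \cite{Lindenstrauss}, and flatness is also central in \cite{AAP,CMM,Martin,Paya}. Adding a series of seminorms to the supremum norm is a familiar renorming device, used for instance by C.~Read \cite{Read}. What we add is the choice of the seminorms and the exchange of functionals at the edge.

Section~\ref{sect-example} contains the example and its complete proof. Section~\ref{sect-further} is not needed for the theorem. It carries the example over to other spaces and gives a short proof for the particular family of spaces considered in \cite{CMM}.

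\section{The example}\label{sect-example}

The following statement contains \cite[Theorem~2.1]{CMM}.

\begin{theorem}\label{theorem}
Over either scalar field, there are a Banach space $X$ isomorphic to $c_0$ and a rank-one (hence compact) operator on $X$ which is not in the closure of $\NRA(X)$.
\end{theorem}

We write $w_n$ for the coordinates of $w\in c_0$ and $e_n$ for the unit vectors. Define
$$
\rho_n(w)=\max\bigl\{2|w_1|,\,|w_2+3w_n|\bigr\}\quad(n\geq3),
\qquad
\|w\|=\|w\|_\infty+\sum_{n=3}^\infty 2^{-n}\rho_n(w).
$$
Each $\rho_n$ is a seminorm with $\rho_n\leq4\|\cdot\|_\infty$, and $\sum_{n\geq3}2^{-n}=\frac14$. Hence $\|\cdot\|$ is a norm and $\|\cdot\|_\infty\leq\|\cdot\|\leq2\|\cdot\|_\infty$. The theorem thus reduces to the next assertion.

\begin{example}\label{example-main}
{\slshape Let $X=(c_0,\|\cdot\|)$ and let $Tw=w_1e_2$ for $w\in X$. No operator $S\in L(X)$ with $\|S-T\|\leq\frac1{50}$ attains its numerical radius.}
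\end{example}

We use two standard facts, whose proofs we recall.

\begin{lemma}\label{lemma-flat}
Let $f$ be a linear functional and let $x,e$ be vectors. If $|f(x+te)|\leq|f(x)|$ for all sufficiently small scalars $t$, then $f(e)=0$.
\end{lemma}

\begin{proof}
Take a small $t\neq0$ for which $|f(x)+tf(e)|=|f(x)|+|t|\,|f(e)|$.
\end{proof}

\begin{lemma}\label{lemma-split}
Let $\mu,\nu$ be seminorms on a vector space $X$, let $x\in X$, and let $x^*$ be a linear functional with $|x^*|\leq\mu+\nu$ and $x^*(x)=\mu(x)+\nu(x)$. Then there is a linear functional $\psi$ with $|\psi|\leq\mu$, $|x^*-\psi|\leq\nu$ and $\psi(x)=\mu(x)$.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, $(w,w)\mapsto x^*(w)$ extends to a linear functional $F$ on $X\times X$ with $|F(w,w')|\leq\mu(w)+\nu(w')$. Then $\psi(w)=F(w,0)$ satisfies both inequalities, and these force $\psi(x)=\mu(x)$ because $x^*(x)=\mu(x)+\nu(x)$.
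\end{proof}

\begin{proof}[Proof of Example~\ref{example-main}]
Assume that $\|S-T\|\leq\frac1{50}$ and that $x^*(Sx)=\theta\,v(S)$, where $(x,x^*)\in\Pi(X)$ and $|\theta|=1$. Passing to $(\lambda x,\overline{\lambda}x^*)$ with $|\lambda|=1$, we may suppose that $x_1\geq0$.

\smallskip
\emph{Step 1: choosing a coordinate.} The vector $u=\frac23(e_1+e_2)$ has norm one, and the functional $u^*(w)=\frac12w_1+w_2$ satisfies $|u^*|\leq\|\cdot\|$ and $u^*(u)=1$. So $v(T)\geq u^*(Tu)=\frac23$. Since $\|e_2\|=\frac54$,
$$
\tfrac23-\tfrac1{50}\leq v(S)=|x^*(Sx)|\leq\tfrac54x_1+\tfrac1{50},
$$
whence $x_1>\frac12$. Thus $|x_2|\leq1<2x_1$ and, as $x\in c_0$, we can fix $n\geq3$ with
\begin{equation}\label{eq-slack}
|x_2+3x_n|<2x_1.
\end{equation}

\emph{Step 2: moving the point.} Every vector $y=x+te_n$ with $|y_2+3y_n|\leq2x_1$ lies in $B_X$. Indeed, $3|y_n|\leq2x_1+|x_2|\leq3\|x\|_\infty$, and $\rho_k(y)=\rho_k(x)$ for all $k\geq3$. By \eqref{eq-slack} this covers all small $t$, so $x^*(e_n)=0$ by Lemma~\ref{lemma-flat}. For small $t$ we then have $(x+te_n,x^*)\in\Pi(X)$, and so $|x^*(S(x+te_n))|\leq v(S)=|x^*(Sx)|$. The same lemma gives $x^*(Se_n)=0$.

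Now fix $y=x+te_n$ by the condition $y_2+3y_n=2\overline{\theta}x_1$. By the above,
\begin{equation}\label{eq-y}
\|y\|\leq1,\qquad x^*(y)=1,\qquad x^*(Sy)=\theta\,v(S).
\end{equation}

\emph{Step 3: changing the functional.} Write $\|\cdot\|=2^{-n}\rho_n+\nu$, where the seminorm $\nu$ is the sum of the remaining terms. Lemma~\ref{lemma-split} provides a functional $f$ with
$$
|f|\leq\rho_n,\qquad |x^*-2^{-n}f|\leq\nu,\qquad f(x)=\rho_n(x)=2x_1.
$$
By \eqref{eq-slack}, $\rho_n(x+te_2)=\rho_n(x+te_n)=2x_1$ for small $t$, so $f(e_2)=f(e_n)=0$ by Lemma~\ref{lemma-flat}. We exchange $f$ for the functional $g(w)=\theta(w_2+3w_n)$, that is, we put
$$
y^*=x^*+2^{-n}(g-f).
$$
As $|g|\leq\rho_n$, we have $|y^*|\leq\nu+2^{-n}\rho_n=\|\cdot\|$. As $g(y)=2x_1=f(y)$, we have $y^*(y)=1$. Therefore $(y,y^*)\in\Pi(X)$.

Finally, $(g-f)(Ty)=x_1(g-f)(e_2)=\theta x_1$ and $|g-f|\leq2\rho_n\leq8\|\cdot\|$. Together with \eqref{eq-y}, this yields
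\begin{align*}
|y^*(Sy)|&=\bigl|\theta\,v(S)+2^{-n}\theta x_1+2^{-n}(g-f)(Sy-Ty)\bigr|\\
&\geq v(S)+2^{-n}\bigl(x_1-\tfrac8{50}\bigr)>v(S),
\end{align*}
which is impossible.
\end{proof}

\section{Some further examples}\label{sect-further}

The perturbation of the norm can be made arbitrarily small, and an extra summand does no harm. In particular, every space containing a complemented copy of $c_0$ can be renormed to carry a rank-one counterexample.

\begin{proposition}
Let $E$ be a Banach space, possibly $\{0\}$, and let $0<\delta\leq1$. Then $c_0\oplus_\infty E$ has a $(1+\delta)$-equivalent norm for which some rank-one operator is not a limit of numerical radius attaining operators.
\end{proposition}

\begin{proof}
For $w\in c_0$ and $a\in E$, put
$$
\|(w,a)\|=\max\bigl\{\|w\|_\infty,\|a\|\bigr\}+\delta\sum_{n=3}^\infty2^{-n}\rho_n(w),\qquad T(w,a)=(w_1e_2,0),
$$
and identify $e_k$ with $(e_k,0)$. In Step~1 take $u=(1+\frac\delta2)^{-1}(e_1+e_2)$ and $u^*(w,a)=\frac\delta2w_1+w_2$. We still have $v(T)\geq\frac23$ and $\|e_2\|\leq\frac54$, so \eqref{eq-slack} follows as before. Steps~2 and~3 do not move the component in $E$, and they apply with $\delta2^{-n}$ in place of $2^{-n}$.
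\end{proof}

We close with the family of spaces through which the theorem was first obtained \cite[Example~2.2]{CMM}. Its statement involves the approximation property, so here we quote Grothendieck's result \cite[Theorem~18.3.2]{Jarchow}: \emph{if $Y$ fails the approximation property, then some compact operator from a closed subspace of $c_0$ into $Y$ is not a norm limit of finite-rank operators.} The plan of the proof is that of \cite{AAP,CMM,Paya}. It becomes shorter because we keep the component in $Z$ fixed instead of taking a supremum over it, so that only a differentiable function has to be minimized.

\begin{example}[Capel, Mart\'{\i}n and Mer\'{\i}]
{\slshape Suppose that $1<p<2$ and that a quotient $Y$ of $\ell_p$ fails the approximation property. Then, for a suitable closed subspace $Z$ of $c_0$, some compact operator on $X=Y\oplus_\infty Z$ lies outside the closure of $\NRA(X)$.}
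\end{example}

\begin{proof}
Choose $Z\subset c_0$, a compact operator $R:Z\to Y$ of norm one, and $0<\eps<\frac12$ smaller than the distance from $R$ to the finite-rank operators. Let $T(y,z)=(Rz,0)$. The pairs $\bigl((y,z),(y^*,0)\bigr)$ with $z\in B_Z$, $Rz\neq0$, $y=Rz/\|Rz\|$ and $(y,y^*)\in\Pi(Y)$ show that $v(T)=1$.

Assume that $\|S-T\|\leq\eps$ and that $S$ attains its numerical radius at $x=(y,z)$, $x^*=(y^*,z^*)$. From $y^*(y)+z^*(z)=1=\|y^*\|+\|z^*\|$ we get $y^*(y)=\|y^*\|$, and hence
$$
v(S)\leq|(y^*,0)(Sx)|+|(0,z^*)(Sx-Tx)|\leq\|y^*\|\,v(S)+\|z^*\|\,\eps.
$$
Since $v(S)\geq1-\eps>\eps$, it follows that $z^*=0$. Write the component of $S$ in $Y$ as $(y',z')\mapsto Ay'+Bz'$. Then $\|B-R\|\leq\eps$, and $\theta y^*(Ay+Bz)=v(S)$ for some $\theta$ with $|\theta|=1$.

Let $Q:\ell_p\to Y$ be the quotient map, and use $Q^*$ to regard $Y^*$ as a subspace of $\ell_q$, where $q>2$ is the conjugate exponent. As $Y^*$ is smooth, each $f\in Y^*\setminus\{0\}$ takes the value $\|f\|$ at just one point of $S_Y$, namely
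$$
Jf=\|f\|^{1-q}\,Q\gamma(f),\qquad\text{where}\quad\gamma(f)=\bigl(|f_k|^{q-2}\overline{f_k}\bigr)_k\in\ell_p.
$$
In particular $Jy^*=y$. Fix $h\in Y^*$ and let $f^t=y^*+th$ for small real $t$. The map $t\mapsto\gamma(f^t)$ is differentiable at $0$ by dominated convergence: each coordinate is differentiable, and for $0<|t|\leq1$ the difference quotients are dominated by the sequence $(q-1)(|y_k^*|+|h_k|)^{q-1}$, which is in $\ell_p$. Hence $\|f^t\|^q=f^t(Q\gamma(f^t))$ and $Jf^t$ are differentiable at $0$, and so is
$$
G(t)=v(S)\|f^t\|-\re\theta f^t(AJf^t+Bz),
$$
which vanishes there.

The subspace $W=\{w\in Z: w_k=0\text{ whenever }|z_k|>\frac12\}$ has finite codimension in $Z$. If $w\in W$ and $\|w\|\leq\frac12$, then $z\pm w\in B_Z$. Testing $S$ on the points $(Jf^t,z\pm w)$ with the functional $(f^t/\|f^t\|,0)$, we get
$$
\bigl|\re\theta y^*(Bw)+t\re\theta h(Bw)\bigr|\leq G(t).
$$
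So $G$ has a minimum at $0$, which gives $G(t)=o(t)$ and then $\re\theta h(Bw)=0$. As $h$ is arbitrary, $B$ vanishes on $W$. Thus $B$ has finite rank, contrary to the choice of $\eps$.
\end{proof}

\end{document}
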